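\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\numberwithin{equation}{section}

\begin{document}
\title{Regular diagonal forms of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the finiteness theorems for regular diagonal quadratic forms to every degree $k\ge3$. No regular diagonal form has rank between $2$ and $k$, only finitely many primitive ones have rank $k+1$, and those of arbitrary rank arise from finitely many families, each governed by a single prime. The main step shows that every positive diagonal form of degree $k$ in $k$ variables misses a positive proportion of the integers that it represents locally.
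\end{abstract}
\maketitle

\section{Introduction}

In 1770 Waring asserted that, for each $k$, a bounded number of $k$-th powers suffices to represent every positive integer, and Hilbert proved this in 1909. In the other direction, Maillet and Hurwitz observed that $k$ such powers never suffice, even for large integers \cite[Chapter XXI]{HW}. Allowing coefficients $a_1,\dots,a_s\in\N$ leads to the diagonal form
\[
F=\langle a_1,\dots,a_s\rangle:=a_1x_1^k+\cdots+a_sx_s^k
\]
of \emph{degree} $k$ and \emph{rank} $s$. All forms below are of this kind, and the order of the coefficients is ignored. We call $F$ \emph{primitive} if $\gcd(a_1,\dots,a_s)=1$. A \emph{subform} is obtained by deleting coefficients, and $F\perp G$ denotes the sum of $F$ and $G$ in disjoint variables.

Let $V(F)$ be the set of positive values of $F$ at nonnegative integers, and put
\[
V_p(F):=F(\Z_p^s),\qquad L(F):=\{m\in\N: m\in V_p(F)\text{ for every prime }p\}.
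\]
Thus $V(F)\subseteq L(F)$. The elements of $L(F)$ are \emph{locally represented}, and those of $L(F)\setminus V(F)$ are the \emph{exceptions} of $F$. For $k=2$ the following notion is due to Dickson \cite{Dickson}.

\begin{defn}
The form $F$ is \emph{regular} if $V(F)=L(F)$.
\end{defn}

Regular diagonal quadratic forms are well understood. There are $102$ primitive ones of rank $3$ \cite{JP}, and Watson \cite{Watson} proved finiteness in rank $3$ for non-diagonal forms as well. Earnest \cite{Ea2} found infinite families in rank $4$, and M.~Kim \cite{Kim} classified the regular diagonal quadratic forms of all ranks greater than $3$. In higher degree, criteria for representing every positive integer have been studied by Kala and Prakash \cite{KP} and by Prakash \cite{Prakash}, but we know of no earlier finiteness theorem for regular forms. We prove the following.

\begin{thm}\label{thm:none}
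Let $k\ge3$. No form of degree $k$ and rank $2\le s\le k$ is regular. If $3\le s\le k$, then the exceptions of every such form have positive lower density.
\end{thm}

\begin{thm}\label{thm:finite}
For each $k\ge3$, there are only finitely many primitive regular forms of degree $k$ and rank $k+1$.
\end{thm}

Finiteness cannot hold in large rank, since any coefficient may be appended to a form that represents every positive integer. To state what survives, define a \emph{family} to be a set
\begin{equation}\label{eq:family}
\{G_0\perp p^{ke_1}G_1\perp\cdots\perp p^{ke_t}G_t:\ 0\le e_1\le\cdots\le e_t\},
\end{equation}
where $t\ge0$, the prime $p$ and the forms $G_i$ are fixed, and the $e_i$ are integers.

\begin{thm}\label{thm:all}
For each $k\ge3$, there are finitely many families, consisting of primitive regular forms of degree $k$, with the following property. A primitive form $F$ of degree $k$ and any rank is regular if and only if it has a subform $F'$ in one of these families with $L(F')=L(F)$.
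\end{thm}

\begin{re}
In particular, every regular form has a subform with the same values whose rank is bounded in terms of $k$. Theorem \ref{thm:none} is false for $k=2$, as $x^2+y^2$ shows. Theorems \ref{thm:finite} and \ref{thm:all} are proved by compactness and do not produce lists; we do not decide whether any regular form of rank $k+1$ exists when $k\ge3$.
\end{re}

Suppose that $F$ is regular and $a_1\le\cdots\le a_s$. If some $m\in L(F)$ is not represented by $\langle a_1,\dots,a_j\rangle$, then $a_{j+1}\le m$. This principle underlies both Dickson's classification and Bhargava's escalation method \cite{Bhargava}. The critical case is $j=k$, where the number of representations of the integers up to $X$ has order $X$. We look for a locally represented residue class in which the mean number of representations, up to symmetry, is less than one. For $k=3$, and for $k=4$ outside an exceptional set of forms, Ghidelli \cite{Ghidelli} found residue classes with arbitrarily small mean by using the fluctuation of Jacobi sums over many primes; see also Beyer de Ryke \cite{BdR} for sums of three cube-full numbers. For $k\ge5$ these fluctuations are summable. We instead compare the local densities with the size of the coefficients, using Watson transformations and addition theorems in cyclic groups.

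Section \ref{sec:count} contains two counting estimates. Section \ref{sec:local} treats local representation and Watson transformations. Theorem \ref{thm:none} is proved in Section \ref{sec:rankk}, and Theorems \ref{thm:finite} and \ref{thm:all} in Section \ref{sec:bound}. From now on $k\ge3$ is fixed.

\section{Two counting estimates}\label{sec:count}

The first estimate uses Earnest's character sum argument \cite{Ea1}. For quadratic characters, an explicit version with a coprimality condition is \cite[Lemma 2.1]{HK}.

\begin{lem}\label{lem:coset}
Let $Q,R\in\N$ be coprime, and let $\mathcal C$ be a coset of a subgroup of index $I$ in $(\Z/Q\Z)^\times$. The number of $1\le m\le X$ with $m\bmod Q\in\mathcal C$ and $\gcd(m,R)=1$ is
\[
\frac{\phi(QR)}{IQR}X+O\big(2^{\omega(QR)}\sqrt Q\log 2Q\big).
\]
\end{lem}

\begin{proof}
Expand the indicator function of $\mathcal C$ in the $I$ characters of the quotient group. Each coefficient has modulus $1/I$. By inclusion-exclusion, the principal character gives the main term with error $O(2^{\omega(QR)})$. For any other character $\chi$, the sum is $\sum_{u\mid R}\mu(u)\chi(u)\sum_{m\le X/u}\chi(m)$, and we apply the P\'olya--Vinogradov inequality to each inner sum.
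\end{proof}

The second is the classical asymptotic formula; see \cite[Chapters 5 and 7]{Davenport}.

\begin{prop}[Hardy--Littlewood, Hua]\label{prop:HL}
If $F$ has rank $s\ge2^k+1$, then the number of representations of $m$ by $F$ in positive integers is
\[
\Big(C_F\prod_p\sigma_p(m)+o(1)\Big)m^{s/k-1},
\]
where $C_F>0$ and $\sigma_p(m)=\lim_{t\to\infty}p^{t(1-s)}\#\{x\bmod p^t:F(x)\equiv m\}$. For some $\eta>0$ one has $\sigma_p(m)=1+O_F(p^{-1-\eta})$, uniformly in $m$.
\end{prop}

\begin{lem}\label{lem:large}
If $F$ has rank at least $2^k+1$ and has a nontrivial zero over every $\Q_p$, then $F$ has only finitely many exceptions.
\end{lem}

\begin{proof}
Every $z\in V_p(F)$, including $0$, is the value of $F$ at a nonzero vector, where the gradient does not vanish. By Hensel's lemma, $\sigma_p$ has a positive lower bound near $z$. By compactness, it has one on $V_p(F)$. Hence $\prod_p\sigma_p(m)\gg_F1$ for $m\in L(F)$.
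\end{proof}

\section{Representation over $\Z_p$}\label{sec:local}

\subsection{Notation and basic facts}

For a prime $p$, put $\tau=\ord_pk$. Set $\gamma=\gamma_p=\tau+1$, except that $\gamma=\tau+2$ when $p=2$ and $k$ is even, and write $q=p^\gamma$. Every element of $1+q\Z_p$ is a $k$-th power. Let $H$ be the group of $k$-th powers in $(\Z/q\Z)^\times$. It has order
\[
h=(p-1)/d,\qquad d=\gcd(k,p-1),
\]
and its elements are distinct modulo $p$.

By the standard Gauss sum estimates and Hensel's lemma, there is $p_0=p_0(k)\ge k$ such that the following holds for $p>p_0$. If two coefficients of $F$ are prime to $p$, then $\Z_p^\times\subseteq V_p(F)$; if three are, then $V_p(F)=\Z_p$.

Call $G$ \emph{complete at $p$} if it represents every element of $\Q_p$ over $\Q_p$. The group $\Q_p^\times/\Q_p^{\times k}$ has order at most $2k^2$, so this is equivalent to $V_p(G)\supseteq p^M\Z_p$ for some $M$. By Hensel's lemma, a form with a nontrivial zero over $\Q_p$ is complete at $p$.

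\begin{lem}\label{lem:newclass}
Suppose that $G$ is not complete at $p$. There is a constant $c_0$ such that, for every $\alpha\in\N$, some $z\in V_p(G\perp\langle\alpha\rangle)$ with $\ord_pz\le\ord_p\alpha+c_0$ is not represented by $G$ over $\Q_p$.

Consequently, every form of rank at least $2k^2$ is complete at $p$, and every form of larger rank has a nontrivial zero over $\Q_p$.
\end{lem}

\begin{proof}
Let $D$ be the set of values of $G$ over $\Q_p$. If $G\perp\langle\alpha\rangle$ had no other values, then $D$ would contain $m\alpha y^k$ for all $m\in\N$ and $y\in\Q_p$. Every class modulo $k$-th powers contains a positive integer, so we would have $D=\Q_p$. After scaling, we thus find $z(\alpha)\in V_p(G\perp\langle\alpha\rangle)\setminus D$.

To obtain a uniform $c_0$, write $\alpha=\alpha_0y^k$, where $y\in\Z_p$ and $\alpha_0$ lies in a fixed finite set of positive integers, and take $z=z(\alpha_0)y^k$.

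Each additional variable therefore represents a new class until the form is complete. Appending one variable to a complete form gives a nontrivial zero.
\end{proof}

\subsection{Watson transformations}

We use two analogues of Watson's transformations of quadratic forms. The first normalizes forms of rank $k$. Call such a form \emph{reduced} if, for every prime $p$, either two of its coefficients are prime to $p$, or their $p$-adic valuations are $0,1,\dots,k-1$ in some order.

\begin{lem}\label{lem:reduced}
If the exceptions of some form of rank $k$ have lower density zero, then the same holds for some reduced form.
\end{lem}

\begin{proof}
Consider those forms with this property for which $a_1\cdots a_k$ is least. They are primitive, since scaling a form scales its exceptions. Let $F$ be one of them, and suppose that $a_1$ is its only coefficient prime to $p$. Put
\[
\lambda_pF=\langle p^{k-1}a_1,a_2/p,\dots,a_k/p\rangle .
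\]
Since $p\mid F(x)$ forces $p\mid x_1$, an integer $m$ is an exception of $\lambda_pF$ exactly when $pm$ is an exception of $F$. The product of the coefficients is unchanged, so $\lambda_pF$ is another of our forms. The valuations at other primes are also unchanged.

Either iteration produces two coefficients prime to $p$, or each of $F,\lambda_pF,\dots,\lambda_p^{k-1}F$ has exactly one. In the latter case, the coefficient of $\lambda_p^iF$ prime to $p$ comes from a coefficient of $F$ of valuation $i$. We treat the primes dividing $a_1\cdots a_k$ in turn.
\end{proof}

The second transformation changes the gap between two blocks of coefficients.

\begin{lem}\label{lem:gap}
Suppose that $G$ is not complete at $p$. There is $\nu=\nu(G,p)$ such that, if all coefficients of $R$ are divisible by $p^\nu$, then the forms $F^-=G\perp R$ and $F^+=G\perp p^kR$ satisfy the following.
\begin{enumerate}
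\item[(i)] If $F^+$ is regular, then so is $F^-$.
\item[(ii)] If $G$ is regular and $V_\ell(F^-)=V_\ell(G)$ for all primes $\ell\ne p$, then
\[
V(F^+)=V(G)\cup p^kV(F^-),\qquad L(F^+)=V(G)\cup p^kL(F^-).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The form $G$ has no nontrivial zero over $\Q_p$. By compactness, there is $c\ge k$ such that $p^c\mid G(x)$ forces $p$ to divide every coordinate of $x$. Take $\nu=c+\gamma$.

We always have $p^kV(F^-)\subseteq V(F^+)\subseteq V(F^-)$, and likewise for $L$. Also $V_\ell(F^+)=V_\ell(F^-)$ for $\ell\ne p$. We add two observations.

(a) If $\ord_pm\ge c$ and $m\in V(F^+)$, then $m/p^k\in V(F^-)$, because the variables of $G$ must be divisible by $p$. The same holds with $L$ in place of $V$.

(b) If $\ord_pm<c$ and $m\in V_p(F^\pm)$, then $m\in V_p(G)$. Indeed, $G$ takes a value in $m+p^\nu\Z_p\subseteq m(1+q\Z_p)$.

For (i), let $m\in L(F^-)$. If $\ord_pm\ge c$, apply (a) to $p^km\in L(F^+)=V(F^+)$. Otherwise (b) gives $m\in L(F^+)=V(F^+)\subseteq V(F^-)$.

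For (ii), an element of $L(F^+)$ of valuation less than $c$ lies in $L(G)=V(G)$ by (b). The other elements of $V(F^+)$ and $L(F^+)$ are covered by (a).
\end{proof}

\subsection{Sparsely represented classes}

In this subsection $F=\langle a_1,\dots,a_k\rangle$ is reduced and $A=a_1\cdots a_k$. Writing $\operatorname{vol}$ for Haar probability measure, define
\[
\delta_p:=\inf_U\frac{\operatorname{vol}\{x\in\Z_p^k:F(x)\in U\}}{\operatorname{vol}U},
\qquad r_p:=\frac{p^{\ord_p(A)/k}}{\delta_p},
\]
where $U$ runs over the nonempty compact open subsets of $\Z_p$ contained in $V_p(F)$. If $V_p(F)=\Z_p$, then $\delta_p\le1$. Whenever $\delta_p\le 1$, we have $r_p\ge1$.

We need two addition theorems, both of which can be found in \cite[Chapters 2 and 4]{Nathanson}.

\begin{prop}[Kneser; Chowla--Mann--Straus]\label{prop:add}\leavevmode
\begin{enumerate}
\item[(i)] If nonempty subsets $B_1,\dots,B_n$ of a finite abelian group have a sum with trivial stabilizer, then $|B_1+\cdots+B_n|\ge1+\sum_i(|B_i|-1)$.
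\item[(ii)] If $d>1$ and $h\ge3$, then a form of degree $k$ with $n$ coefficients, all prime to $p$, takes at least $\min(p,(2n-1)h+1)$ values modulo $p$.
\end{enumerate}
\end{prop}

Given $p$, number the coefficients so that $p\nmid a_1$, and put
\[
S:=a_1H+\sum_{i=2}^ka_i(H\cup\{0\})\subseteq\Z/q\Z .
\]
Adjusting $x_1$ shows that $S+q\Z_p\subseteq V_p(F)$. Let $p^j\Z/q\Z$ be the stabilizer of $S$, where $0\le j\le\gamma$, and let $N$ be the number of $i$ with $\ord_pa_i<j$. If $\delta_p>1$, then $j\ge1$ and $N\ge1$.

\begin{lem}\label{lem:general}
For every $p$ we have $r_p\ge\min(1,hk/q)$. If $\delta_p>1$, then
\begin{equation}\label{eq:kneser}
hN<p^j,\qquad \delta_p\le\frac{p^j}{hN},\qquad r_p\ge hNq^{-N/k},
\end{equation}
and if moreover $N=1$, then $r_p\ge p^{(k-3)/2}$.
\end{lem}

\begin{proof}
Assume that $\delta_p>1$. The image of $S$ modulo $p^j$ has trivial stabilizer. If $\ord_pa_i<j$, then $a_iH$ consists of $h$ distinct nonzero classes modulo $p^j$. By Proposition \ref{prop:add}(i), the image of $S$ has at least $hN$ elements, and it has fewer than $p^j$. Taking $U=S+q\Z_p$ and using $\ord_pA\ge j(k-N)$ gives \eqref{eq:kneser}.

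If $N=1$, then the valuations are $0,\dots,k-1$ and $j=1$. Hence $r_p\ge p^{(k-1)/2}/p\ge1$.

If $N\ge2$, then $r_p\ge\min(2hq^{-2/k},hk/q)$, because $Nq^{-N/k}$ is log-concave in $N$. It suffices to check that $(2h)^{k/2}\ge hk$, for then $2hq^{-2/k}\ge(hk/q)^{2/k}$. This holds when $k\ge4$ or $h\ge2$. In the remaining case $k=3$, $h=1$, we have $q=2$, and $N\ge2$ contradicts \eqref{eq:kneser}.
\end{proof}

\begin{lem}\label{lem:tame}
If $p\nmid k$, then $r_p\ge1$. If in addition $p$ is odd, $\delta_p>1$ and $N\ge2$, then the following hold.
\begin{enumerate}
\item[(i)] If $h=1$, then $N=2$ and $\delta_p\le2(1-1/p)$.
\item[(ii)] If $h\ge3$ and $d>1$, then $2N-3<d$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:general}, we may assume that $p$ is odd, $\delta_p>1$ and $N\ge2$. Here $q=p$ and $j=1$. Let $a_1,\dots,a_N$ be the coefficients prime to $p$.

(i) We have $F(x)\equiv\sum_{i\le N}\varepsilon_ia_i\pmod p$, where the $\varepsilon_i\in\{0,1\}$ are independent and vanish with probability $1/p$. Let $\pi(n)$ be the probability of the residue $n$. If $n$ is the sum over a nonempty subset of $\{1,\dots,N\}$, then $n+p\Z_p\subseteq V_p(F)$, and so $\delta_p\le p\,\pi(n)$.

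Suppose that $0$ is such a sum. The subset sums cannot fill $\F_p$, since $\delta_p>1$. So there is a subset sum $n$ for which $n-a_1$ is not a subset sum. The residue $n$ forces $\varepsilon_1=0$, whence $\pi(n)\le1/p$, a contradiction.

Thus $\{1\}$ is the only subset containing $1$ whose sum is $a_1$. If $N\ge3$, one of $\{2\}$ and $\{2,3\}$ has a sum different from $a_1$, and it is at least as probable as $\{1\}$. Then $\pi(a_1)$ is at most the probability $1/p$ that $\varepsilon_1=0$, again a contradiction. Hence $N=2$ and $\pi(a_1)\le2(p-1)/p^2$.

(ii) Otherwise $\langle a_2,\dots,a_N\rangle$ takes every value modulo $p$ by Proposition \ref{prop:add}(ii), and $S=\F_p$.

It remains to prove that $r_p\ge1$. If $h=1$, then $k\ge4$, and (i) gives $r_p\ge\sqrt p/(2-2/p)>1$. If $d<k$, then $hk\ge p$ and Lemma \ref{lem:general} applies. So let $d=k$ and $h\ge2$, which means that $p=hk+1$.

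We claim that $N\le k-1$. For $h\ge3$ this follows from (ii). If $h=2$ and $N=k$, then $S$ is stable under $H=\{\pm1\}$ and has at least $p-1$ elements, so it contains $\F_p^\times$. Since $2^k>p$, two subset sums agree, which gives a nontrivial zero modulo $p$. Then $V_p(F)=\Z_p$, contrary to $\delta_p>1$.

By log-concavity it is now enough to check $hNp^{-N/k}\ge1$ at $N=2$ and $N=k-1$. The first case follows from $(2h)^{k/2}\ge2^{k-1}h>p$. The second is a separate case only for $k\ge4$. Then $p>e^2$, and
\[
\frac p{h(k-1)}\le1+\frac3{2(k-1)}\le1+\frac2k\le p^{1/k}.\qedhere
\]
\end{proof}

Three small degrees need a better bound at one prime.

\begin{lem}\label{lem:small}
We have $r_3\ge7/9$ if $k=3$, $r_2\ge2^{-1/2}$ if $k=4$, and $r_2\ge1$ if $k=6$.
\end{lem}

\begin{proof}
We may assume that $\delta_p>1$ and $N\ge2$ at the prime in question.

Let $k=3$, so that $q=9$ and $H=\{\pm1\}$. If $N=2$, then $r_3\ge4\cdot9^{-2/3}>0.9$. If $N=3$ and $3\mid A$, then $r_3\ge3^{1/3}\cdot\frac23>0.9$. Otherwise, consider the residues modulo $9$ of $\sum\varepsilon_ia_i$ with $0\ne\varepsilon\in\{0,\pm1\}^3$. Their classes lie in $V_3(F)$, and they form a symmetric set with at least six elements. If this set contains $0$, then its size is odd. If it does not, then the seven nonempty subset sums are distinct. In both cases $\delta_3\le9/7$.

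For even $k$ we have $F(x)\equiv\sum\varepsilon_ia_i\pmod q$ at $p=2$, with $\varepsilon$ uniform in $\{0,1\}^k$. Let $c(n)$ be the number of subsets with sum $n$ modulo $q$, and let $c_*$ be the least positive value of $c$. Complementation gives $c(n)=c(\sum a_i-n)$, and either a subset or its complement contains an odd coefficient. Hence $c_*$ is attained on a class contained in $V_2(F)$, and
\[
\delta_2\le q\,2^{-k}c_* .
\]
Note that $c_*$ is unchanged if we change signs of coefficients or multiply them all by an odd number.

Let $k=6$, so that $q=8$. If $N\le4$, then $r_2\ge N2^{-N/2}\ge1$. If $N\ge5$, then the set $S\cup(S-a_1)$ of subset sums has at least $N+1$ elements, and each parity has probability $1/2$. For $N=6$, one parity contains four of these residues, so $\delta_2\le1$. For $N=5$, one parity contains three, so $\delta_2\le4/3$; since $\ord_2A\ge3$, we get $r_2>1$.

Let $k=4$, so that $q=16$ and $\delta_2\le c_*$. If the valuations are $0,1,2,3$, then $c_*=1$. Otherwise we may take $a_1,a_2$ odd. Let $\|a\|$ be the distance from $a$ to $16\Z$. If $8\nmid a$, then $1\le\|ua\|\le7$ for odd $u$, and the mean of $\|ua\|$ over $u\in\{1,3,5,7\}$ is $4$.

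Suppose that no coefficient is divisible by $8$. We may replace the $a_i$ by the $\|ua_i\|$. If these have sum less than $16$ for some $u$, then the residue $0$ occurs once. Otherwise their sum is $16$ for every $u$, and we choose $u$ with $\|ua_1\|=1$. Either $1$ appears once among the four numbers, or they are $1,1,7,7$. The residue $1$ or $2$, respectively, then occurs once. Thus $c_*=1$.

Suppose that only $a_4$ is divisible by $8$. If $16\mid a_4$, then averaging over the other three coefficients gives $c_*\le2$. If not, choose signs with $a_1\equiv a_2\equiv1\pmod4$. The sums $0,a_1,a_1+a_2$ and their translates by $8$ are six distinct residues, so again $c_*\le2$. Thus $r_2\ge2^{3/4}/2$.

Finally, if $8$ divides $a_3$ and $a_4$, then the same signs give $c(0)\le4$. Thus $r_2\ge2^{3/2}/4$.
\end{proof}

\section{Forms of rank at most $k$}\label{sec:rankk}

We keep the notation of the last subsection. Let $W$ be the number of permutations of $\{1,\dots,k\}$ that fix the vector $(a_1,\dots,a_k)$. Products over $p$ in this section run over the finite set $T$ of primes with $p\le p_0$ or $p\mid A$. Put $\Gamma_k:=\Gamma(1+1/k)^k$. By the convexity of $\log\Gamma$, this decreases with $k$, and
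\[
\Gamma_3<0.72,\qquad\Gamma_4<0.68,\qquad\Gamma_5<0.66,\qquad\Gamma_8<0.62 .
\]

\begin{lem}\label{lem:volume}
If $W\prod_pr_p>\Gamma_k$, then the exceptions of $F$ have positive lower density.
\end{lem}

\begin{proof}
For $p\in T$, choose $U_p\subseteq V_p(F)$ nearly attaining $\delta_p$. The positive integers lying in every $U_p$ form a set $\mathcal U\subseteq L(F)$ of density $\prod_p\operatorname{vol}U_p$. The region $F(x)\le X$, $x_i\ge0$, has volume $\Gamma_kA^{-1/k}X$. Hence the number of its integer points with $F(x)\in\mathcal U$ is asymptotic to
\[
\Gamma_kA^{-1/k}X\prod_p\operatorname{vol}F^{-1}(U_p).
\]
All but $o(X)$ of these points have distinct coordinates, and they fall into orbits of size $W$ on which $F$ is constant. The upper density of $V(F)$ relative to $\mathcal U$ is therefore bounded by a number that can be made arbitrarily close to $\Gamma_k/(W\prod_pr_p)<1$.
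\end{proof}

When $k$ is a power of $2$, Lemma \ref{lem:general} gives only $r_2\ge1/4$. We compensate by noting that either $W$ or $A$ must be large.

\begin{lem}\label{lem:power}
If $k\ge8$ is a power of $2$, then $W\prod_pr_p>0.63$.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the set of $p$ with $\delta_p>1$. We know that $r_2\ge1/4$ and that $r_p\ge1$ for odd $p$. If $N=1$ at some $p\in\mathcal M$, then $r_p>4$ and we are done. So assume that $N=N_p\ge2$ throughout $\mathcal M$.

For $p\in\mathcal M$, let $I_p=\{i:\ord_pa_i<j_p\}$, and write
\[
a_i=b_i\prod_{p\in\mathcal M,\ i\notin I_p}p^{j_p}.
\]
Partition the indices according to which sets $I_p$ contain them, and let $n_1,\dots,n_u$ be the sizes of the parts. Counting the images of $(I_p)_p$ under permutations gives $k!/(n_1!\cdots n_u!)\le\prod_{\mathcal M}\binom k{N_p}$. Within a part of size $n$, no value of $b_i$ occurs more than $W$ times, so the product of the $b_i$ over this part is at least $n!/W^n$. It follows that
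\begin{equation}\label{eq:slack}
W\prod_pr_p=\frac{WA^{1/k}}{\prod_p\delta_p}\ge(k!)^{1/k}\prod_{p\in\mathcal M}g_p,
\qquad g_p:=\frac{p^{j(1-N/k)}}{\delta_p\binom kN^{1/k}} .
\end{equation}
By \eqref{eq:kneser}, we have $g_p\ge hNq^{-N/k}\binom kN^{-1/k}$.

If $p$ is odd and $h=1$, then Lemma \ref{lem:tame}(i) gives
\[
g_p\ge\frac{p^{3/4}}{(2-2/p)\,28^{1/8}}>1 .
\]

If $h\ge3$, then $N\le k/2+1$ by Lemma \ref{lem:tame}(ii), and $p\le hk+1$. By log-concavity and $\binom kN\le2^k$,
\[
2g_p\ge\min\Big(2h(hk+1)^{-2/k},\ h\big(\tfrac k2+1\big)(hk+1)^{-1/2-1/k}\Big).
\]
Both entries increase with $h$, and for $h=3$ they increase with $k$. At $h=3$, $k=8$ they equal $6/\sqrt5$ and $3/5^{1/4}$, which exceed $2$. So $g_p>1$.

If $h=2$, then $d=\gcd(k,2d)$, which forces $d=k$. Thus only $p=2k+1$ and $p=2$ remain. Use $\binom kN\le2^k$ for $2\le N\le k/2$, and $\binom kN\le k^{k-N}$ for $k/2\le N\le k$. The resulting bounds are log-concave in $N$, so
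\[
g_p\ge\min\Big(hq^{-2/k},\ \frac{hk}{4\sqrt q},\ \frac h2\sqrt{\frac kq},\ \frac{hk}q\Big).
\]
For $(h,q)=(1,4k)$ this is $1/4$. For $(h,q)=(2,2k+1)$ it is at least $\sqrt{8/17}>0.68$. Since $(k!)^{1/k}\ge(8!)^{1/8}>3.76$, the right side of \eqref{eq:slack} exceeds $3.76\cdot0.68/4>0.63$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
First let $s=k$. By Lemmas \ref{lem:reduced} and \ref{lem:volume}, it suffices to show that $W\prod_pr_p>\Gamma_k$ for every reduced form. By Lemma \ref{lem:tame}, only primes dividing $k$ can have $r_p<1$. Lemma \ref{lem:small} therefore settles $k=3$ and $k=4$, and Lemma \ref{lem:power} settles the other powers of $2$.

Now let $k\ge5$ not be a power of $2$. For odd $p\mid k$ we have $dp^\tau\mid k$ and
\[
\frac{hk}q=\frac k{dp^\tau}\Big(1-\frac1p\Big).
\]
By Lemma \ref{lem:general}, $r_p\ge2/3$, and $r_p<1$ requires $k=dp^\tau$. In that case $p$ is the largest prime factor of $k$. Similarly, $r_2\ge3/4$, and $r_2<1$ requires the odd part of $k$ to be $3$. Both losses can occur only for $k=6$, where Lemma \ref{lem:small} excludes the second. Hence $\prod_pr_p\ge2/3>\Gamma_k$.

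If $3\le s<k$, then $V_p(F)=\Z_p$ for almost all $p$, so $L(F)$ contains an arithmetic progression. However, $F$ has only $O(X^{s/k})$ values up to $X$.

Finally, let $F=\langle a,b\rangle$, and let $M$ be the product of the $p^{\gamma_p}$ over the primes with $p\le p_0$ or $p\mid ab$. Let $\ell\equiv1\pmod M$ be a prime modulo which $-b/a$ is a $k$-th power. Then $a\ell\in L(F)$: the number $\ell$ is a $k$-th power at the primes dividing $M$, the form has a nonsingular zero modulo $\ell$, and $a\ell$ is a unit at all other primes. By Chebotarev's theorem there are $\gg X/\log X$ such $\ell\le X$, whereas $F$ has $O(X^{2/3})$ values up to $X$.
\end{proof}

\section{Bounding the coefficients}\label{sec:bound}

We first bound the primes at which a regular form can have a local obstruction.

\begin{lem}\label{lem:primes}
There is $B=B(k)$ such that $V_p(F)=\Z_p$ for every $p>B$ and every primitive regular form $F$ of rank at least $3$.
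\end{lem}

\begin{proof}
Order the coefficients increasingly. For $i=1,2$, let $P_i$ be the product of the primes $p>p_0$ for which exactly $i$ coefficients are prime to $p$. It suffices to bound $P=P_1P_2$. Note that $P_1^2P_2\mid a_1a_2a_3$.

For each $p$, fix a coefficient $a(p)$ prime to $p$. Let $\mathcal E$ be the set of $m\in\N$ prime to $P_2$ such that $m/a(p)\in\Z_p^{\times k}$ whenever $p\le p_0$ or $p\mid P_1$. Then $\mathcal E\subseteq L(F)=V(F)$. Apply Lemma \ref{lem:coset} with $Q=P_1\prod_{p\le p_0}p^{\gamma_p}$, $R=P_2$ and $I\ll_kk^{\omega(P_1)}$. For every $\epsilon>0$ we get
\[
\#\{m\in\mathcal E:m<a_3\}\ge cP^{-\epsilon}a_3-CP^\epsilon P_1^{1/2},
\]
where $c,C>0$ depend only on $k$ and $\epsilon$. These integers are values of $\langle a_1,a_2\rangle$, so there are at most $4a_3^{2/3}$ of them. Hence $a_3\ll P^{3\epsilon}P_1^{1/2}$, and
\[
P_1^2P_2\le a_3^3\ll P^{9\epsilon}P_1^{3/2}.
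\]
Thus $P^{1/2}\ll P^{9\epsilon}$, and we take $\epsilon=1/20$.
\end{proof}

The next lemma is the escalation argument in the form of a limit.

\begin{lem}\label{lem:limit}
Let $(F_n)$ be a sequence of primitive regular forms of rank at least $3$, with a common (possibly empty) subform $G_*$. After passing to a subsequence, we have $F_n=G\perp R_n$ for a fixed primitive regular form $G$ containing $G_*$, and one of the following holds.
\begin{enumerate}
\item[(i)] $V(F_n)=V(G)$ for all $n$.
\item[(ii)] There is exactly one prime $p$ at which $G$ is not complete, and $V_\ell(F_n)=V_\ell(G)$ for all $\ell\ne p$. Each $R_n$ is nonempty, the least $p$-adic valuation $v_n$ of its coefficients tends to infinity, and its least coefficient is $O(p^{v_n})$.
\end{enumerate}
\end{lem}

\begin{proof}
By a diagonal argument, we may assume that for each $a\in\N$ the multiplicity of $a$ as a coefficient of $F_n$ converges in $\{0,1,\dots,\infty\}$. Let $G_\infty$ be the limiting multiset. It contains $G_*$, and each of its finite subforms is a subform of $F_n$ for large $n$. An integer represented by every $F_n$ is represented by a finite subform of $G_\infty$.

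\emph{Case 1: $G_\infty$ is infinite.} Choose a finite subform $G$ containing $G_*$ with rank greater than $2^k+2k^2$. By Lemma \ref{lem:newclass}, it is complete and has a nontrivial zero at every prime. Thus $V_p(G)\supseteq p^{M_p}\Z_p$, with $M_p=0$ for almost all $p$. Outside $p^{M_p}\Z_p$, the set $V_p(F_n)$ is a union of some of the finitely many cosets of $\Z_p^{\times k}$. After passing to a subsequence, every $V_p(F_n)$ is independent of $n$, and so is $L:=L(F_n)=V(F_n)$.

The set $L$ is dense in $V_p(F_n)$, so it meets each of the cosets that occur. We can therefore enlarge $G$ within $G_\infty$ until $L(G)=L$. By Lemma \ref{lem:large}, only finitely many elements of $L$ are missed by $G$. A further enlargement gives $V(G)=L$, and (i) holds.

\emph{Case 2: $G_\infty$ is finite.} Take $G=G_\infty$. For large $n$ we have $F_n=G\perp R_n$. If $R_n$ is empty infinitely often, then (i) holds. Otherwise its least coefficient $b_n$ tends to infinity. Since $L(G)\subseteq V(F_n)$ for all large $n$, it follows that $L(G)=V(G)$.

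Put $M=\prod_{\ell\le B}\ell^{\gamma_\ell}$, the product being over primes. We claim that, for every prime $p$,
\begin{equation}\label{eq:escalate}
z\in V_p(F_n)\setminus V_p(G)\quad\Longrightarrow\quad b_n\le Mp^{\ord_pz+\gamma_p}.
\end{equation}
By the Chinese remainder theorem, there is a positive integer $m\le Mp^{\ord_pz+\gamma_p}$ in $z\Z_p^{\times k}$ which, for every prime $\ell\le B$ other than $p$, is congruent modulo $\ell^{\gamma_\ell}$ to a coefficient of $F_n$ prime to $\ell$. By Lemma \ref{lem:primes}, $m\in L(F_n)=V(F_n)$. Since $m\notin V(G)$, we have $b_n\le m$, as claimed.

Letting $n\to\infty$ in \eqref{eq:escalate} shows that $G$ is nonempty and primitive, and that $V_p(G)=\Z_p$ for $p>B$. It also shows that, for large $n$, we have $V_\ell(F_n)=V_\ell(G)$ at all primes $\ell$ where $G$ is complete. If $G$ is complete everywhere, then (i) follows.

Suppose that $G$ is not complete at $p$. Apply Lemma \ref{lem:newclass} to a coefficient of $R_n$ of valuation $v_n$. Then \eqref{eq:escalate} gives $b_n=O(p^{v_n})$, and so $v_n\to\infty$. If $G$ also failed to be complete at $\ell\ne p$, then the least $\ell$-adic valuation $w_n$ in $R_n$ would tend to infinity as well. This contradicts $p^{v_n}\ell^{w_n}\le b_n=O(p^{v_n})$. Hence (ii) holds.
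\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Apply Lemma \ref{lem:limit} to a sequence of distinct primitive regular forms of rank $k+1$. The regular form $G$ is a subform of infinitely many of them, so its rank is at most $k$. In either alternative, $V_\ell(G)=V_\ell(F_n)=\Z_\ell$ for all large $\ell$, so its rank is at least $2$. This contradicts Theorem \ref{thm:none}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $F'$ is a regular subform of $F$ with $L(F')=L(F)$, then $F$ is regular. For the converse, call a family \emph{good} if its members are primitive and regular. Say that it \emph{covers} $F$ if one of its members is a subform of $F$ with the same values.

The single form $\langle1\rangle$ is a good family, and no form of rank $2$ is regular. It suffices to show that, for every sequence $(F_n)$ of primitive regular forms of rank at least $3$, some good family covers infinitely many terms. Indeed, there are only countably many good families. If no finite collection sufficed, we could choose $F_n$ not covered by the first $n$ of them.

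Put $F_n^{(0)}=F_n$, and apply Lemma \ref{lem:limit} to obtain a form $K_0$. We pass to subsequences without further mention. Suppose that $F_n^{(i)}$ and $K_i$ have been constructed. If alternative (i) holds, we stop. Otherwise, let $p$ be the prime in alternative (ii). Choose $\nu_i\ge\nu(K_i,p)$ as in Lemma \ref{lem:gap}, with $\nu_i\ge\nu_{i-1}$ if $i>0$. For large $n$, write
\[
F_n^{(i)}=K_i\perp p^{kf_{n,i}}R_n^{(i)},
\]
where $f_{n,i}\ge0$ and the least $p$-adic valuation in $R_n^{(i)}$ lies in $[\nu_i,\nu_i+k)$. By Lemma \ref{lem:gap}(i), the primitive form
\[
F_n^{(i+1)}:=K_i\perp R_n^{(i)}
\]
is regular. The least coefficient of $R_n^{(i)}$ is bounded, so we may assume that it is a constant $b$. Applying Lemma \ref{lem:limit} with $G_*=K_i\perp\langle b\rangle$ gives $K_{i+1}=K_i\perp G_{i+1}$ with $G_{i+1}$ nonempty.

The prime $p$ is the same at every step, since $K_0$ is already complete at all other primes. The ranks of the $K_i$ increase, so by Lemma \ref{lem:newclass} the process stops at some $K_t$ with $V(F_n^{(t)})=V(K_t)$. Put $G_0=K_0$ and consider the family \eqref{eq:family}. If $t=0$ we are done, so let $t\ge1$.

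For $i<t$, every coefficient of $G_{i+1},\dots,G_t$ is divisible by $p^{\nu_i}$. For each $\ell\ne p$, the forms $K_i$, the forms $F_n^{(i)}$ and all members of the family have the same values over $\Z_\ell$. Thus Lemma \ref{lem:gap}(ii) applies with $G=K_i$. It shows that multiplying all coefficients outside $K_i$ by $p^k$ preserves regularity. It also shows that this operation preserves equality between the value sets of two such forms containing $K_i$.

Every member of the family is obtained from the regular form $K_t$ by repeating this operation for $i=t-1,t-2,\dots,0$ in turn. Hence the family is good. Finally, apply the operation $f_{n,i}$ times at stage $i$, in the same order, to both $K_t$ and $F_n^{(t)}$. This produces a member of the family that is a subform of $F_n$ and has the same values. So the family covers every $F_n$ in the final subsequence.
\end{proof}

\end{document}
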